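# Every complete non-singular multi-fan of dimension at least three comes from a torus manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hattori and Masuda proved that every complete simplicial multi-fan of dimension $n\ge3$ is the multi-fan of a torus orbifold. They asked whether the non-singular ones come from torus manifolds. We prove that they do. The manifold can be taken unitary, almost complex when $w^-=0$, and simply connected when $n\ge4$. For singular multi-fans we obtain orbifolds with only the unavoidable local groups. If isotropy groups must be connected and every isotropy submanifold must contain a fixed point, the realization problem is equivalent to Steenrod's problem. It is then always solvable for $3\le n\le7$, and has counterexamples for every $n\ge8$. We also realize all oriented torus graphs.

## 1. Introduction

### Definitions

Let $T$ be a torus of dimension $n\ge2$, let $N=\operatorname{Hom}(S^1,T)$, and orient $N\otimes\mathbb R$. Simplicial complexes contain $\emptyset$, and $\Sigma^{(k)}$ denotes the set of simplices with $k$ vertices.

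A *simplicial multi-fan* $\Delta=(\Sigma,v,w^\pm)$ consists of:

- a finite simplicial complex $\Sigma$ with vertex set $[d]=\{1,\dots,d\}$;
- *edge vectors* $v_i\in N$, linearly independent on each simplex;
- functions $w^\pm:\Sigma^{(n)}\to\mathbb Z_{\ge0}$ with $w^++w^->0$.

We regard the edge vectors, and not only their rays, as part of the data. Put $w=w^+-w^-$ and $N_I=\sum_{i\in I}\mathbb Zv_i$. The multi-fan is *non-singular* if $(v_i)_{i\in I}$ is part of a basis of $N$ for every $I\in\Sigma$.

For $I\in\Sigma^{(n)}$, let $\langle I\rangle$ be the simplex $I$ ordered so that $\det(v_i)_{i\in I}>0$. The multi-fan is *complete* if every simplex lies in a member of $\Sigma^{(n)}$ and
$$[\Delta]=\sum_{I\in\Sigma^{(n)}}w(I)\langle I\rangle$$
is a cycle. This is equivalent to the original definition [HM, §§2, 6].

A *torus manifold* is a closed connected oriented smooth $2n$-manifold $M$ with an effective $T$-action, with $M^T\neq\emptyset$, and with oriented characteristic submanifolds $M_1,\dots,M_d$. These are the codimension-two components of fixed sets of circle subgroups that meet $M^T$. Put $M_I=\bigcap_{i\in I}M_i$. The multi-fan $\Delta(M)$ is defined as follows.

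- Its simplices are the sets $I$ with $M_I\cap M^T\ne\emptyset$.
- The circle $v_i$ fixes $M_i$ and rotates its oriented normal plane with weight one.
- A fixed point $p$ has sign $\epsilon_p=+1$ if the $n$ oriented normal planes at $p$ give the orientation of $M$, and $\epsilon_p=-1$ otherwise. The number $w^\pm(I)$ counts the points of $M_I$ of sign $\pm1$.

Torus orbifolds and their multi-fans are defined in the same way, using orbifold charts [HM, §12]. The multi-fan $\Delta(M)$ is complete, and it is non-singular when $M$ is a manifold.

We call $M$ *unitary* if its orientations are induced by an invariant complex structure on $TM\oplus\mathbb R^{2r}$, where $T$ acts trivially on $\mathbb R^{2r}$. We call it *almost complex* if $r=0$. In that case $w^-=0$.

### Previous results

Hattori and Masuda realized every complete simplicial multi-fan of dimension $n\ge3$ by a torus orbifold [HM, Theorem 13.3]. They glue weighted projective spaces built with an auxiliary generic ray, so their orbifold is in general singular even when $\Delta$ is non-singular. Their introduction leaves open whether every complete non-singular multi-fan comes from a torus manifold. To my knowledge this has remained open for $n\geq 3$. The closest results are the following.

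- For $n=2$, Masuda [M, Theorem 5.1] constructed almost complex torus manifolds from cyclic sequences of vectors. Jang [J] characterized the multi-fans and graphs of almost complex torus $4$-manifolds.
- For all $n$, Darby [D] determined the fixed point data of unitary torus manifolds up to equivariant bordism. Chen, Lü and Tan [CLT] identified the bordism group with the top homology of the complex of unimodular subsets of $\mathbb Z^n$, and represented each class by a quasitoric manifold. These results realize the image of $[\Delta]$ under $i\mapsto v_i$. That image determines neither $\Sigma$ nor $w^\pm$.
- Kustarev [K] showed that a positively omnioriented quasitoric manifold has an invariant almost complex structure. See [GP, PS] for extensions.

### New results

**Theorem A.** *Let $\Delta$ be a complete simplicial multi-fan of dimension $n\ge3$, with arbitrary edge vectors. Then $\Delta=\Delta(M)$ for a unitary torus orbifold $M$ with the following properties.*

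1. *For each $x\in M$, the set $I=\{i:x\in M_i\}$ belongs to $\Sigma$, and the local group at $x$ is $\operatorname{Tors}(N/N_I)$. In particular, **if $\Delta$ is non-singular, then $M$ is a smooth manifold.***
2. *$M_I$ is connected for all $I\in\Sigma$ with $|I|\le n-2$.*
3. *If $w^-=0$, then $M$ is almost complex.*
4. *If $n\ge4$, then the underlying space of $M$ is simply connected.*

*For $n=2$ the same holds if and only if $\sum_{I\ni i}(w^+(I)+w^-(I))=2$ for every $i$.*

Thus for $n\ge3$ the multi-fans of torus manifolds are exactly the complete non-singular ones. Those of almost complex torus manifolds are exactly the ones that also satisfy $w^-=0$.

The groups in (1) are unavoidable: in any effective realization, $\operatorname{Tors}(N/N_I)$ is the local group at a generic point of $M_I$ [HM, Lemma 12.3]. In (3), "almost complex" cannot be replaced by "complex", because complex torus manifolds are toric varieties [IK].

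For their index theorem, Hattori and Masuda [HM, §11] impose the following condition.

> $(*)$ All isotropy groups are subtori, and every component of the fixed set of a subtorus contains a $T$-fixed point.

Toric and quasitoric manifolds satisfy $(*)$. Under this condition the realization problem has a different answer. Call $z\in H_q(Y;\mathbb Z)$ *$SO$-representable* if $z=\varphi_*[P]$ for a map $\varphi:P\to Y$ from a closed oriented smooth $q$-manifold. Call it *$U$-representable* if $P$ can be taken stably complex.

**Theorem B.** *Let $\Delta$ be a complete non-singular multi-fan of dimension $n\ge3$.*

1. *$\Delta$ comes from a torus manifold satisfying $(*)$ if and only if $[\Delta]\in H_{n-1}(\Sigma)$ is $SO$-representable. This holds for every $\Delta$ if $n\le7$, and fails for some $\Delta$ in each dimension $n\ge8$.*
2. *$\Delta$ comes from a unitary torus manifold satisfying $(*)$ if and only if $[\Delta]$ is $U$-representable. This holds for every $\Delta$ if $n\le5$, and fails for some $\Delta$ in each dimension $n\ge6$.*

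*The counterexamples can be chosen with $w^-=0$.*

So for each $n\ge8$ there is a simply connected almost complex torus manifold whose multi-fan is shared by no torus manifold satisfying $(*)$.

A *torus graph* [MMP] is a finite connected $n$-valent graph without loops, with a function $\alpha$ from oriented edges to $N^*$, such that:

- $\alpha(\bar e)=\pm\alpha(e)$;
- the values on the edges leaving any vertex form a basis of $N^*$;
- the bases at the two ends of $e$ agree modulo $\alpha(e)$.

An *orientation* is a sign function $o$ on the vertices with $o(p)\alpha(e)=-o(q)\alpha(\bar e)$ for each edge $e$ from $p$ to $q$. The graph of a torus manifold records its fixed points, the invariant $2$-spheres joining them, and the tangential weights. It is oriented by $o(p)=\epsilon_p$.

**Theorem C.** *For $n\ge2$, every oriented torus graph is the oriented graph of a unitary torus manifold. The manifold can be taken almost complex if $o\equiv1$, and simply connected if $n\ge4$.*

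No equivariant formality is asserted here.

The plan is as follows. We enlarge $\Sigma$, without creating new local groups, until $[\Delta]$ becomes spherical (§2). Transversality and surgery then produce a suitable orbit space (§3), over which we build $M$ (§4). The added vertices give submanifolds without fixed points, so they do not appear in $\Delta(M)$.

## 2. Enlarging the complex

We use the convention that $(-1)$-connected means nonempty, and that every space is $k$-connected for $k\le-2$.

**Lemma 1.** *Let $r\ge2$, and let $K_0$ be a full subcomplex of a simplicial complex $K$. Suppose that $L(J)=\operatorname{Lk}(J)\cap K_0$ is $(r-|J|-2)$-connected for every nonempty simplex $J$ with no vertex in $K_0$. Then the pair $(K,K_0)$ is $(r-2)$-connected.*

*Proof.* Let $K_k$ consist of the simplices with at most $k$ vertices outside $K_0$. It is obtained from $K_{k-1}$ by attaching the contractible complexes $J*L(J)$, with $|J|=k$, along $\partial J*L(J)$. The latter is the $(k-1)$-fold suspension of $L(J)$, so it is $(r-3)$-connected. Hence each pair $(K_k,K_{k-1})$ is $(r-2)$-connected. ∎

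For a surjective homomorphism $\rho:N\to\mathbb Z^r$, let $B(\rho)$ be the complex of finite subsets of $N$ that $\rho$ maps injectively onto part of a basis. The next lemma is a version of Maazen's theorem [Ma] (see also [vdK]). We include the standard proof by division with remainder.

**Lemma 2.** *$B(\rho)$ is $(r-2)$-connected.*

*Proof.* This is clear for $r\le1$. Let $r\ge2$ and use induction. The link of a nonempty simplex $J$ is $B(\rho_J)$, where $\rho_J:N\to\mathbb Z^r/\langle\rho(J)\rangle$. So this link is $(r-|J|-2)$-connected.

Let $h$ be the last coordinate of $\rho$, and let $B_R$ be the full subcomplex on the vertices with $|h|\le R$. Suppose all vertices of $J$ have $|h|=R\ge1$, and fix $a\in J$. For each vertex $b$ of $\operatorname{Lk}(J)$ choose an integer $q(b)$ with $|h(b-q(b)a)|<R$, taking $q(b)=0$ if $|h(b)|<R$.

The map $b\mapsto b-q(b)a$ does not change $\rho_J(b)$. It is therefore a simplicial retraction of $\operatorname{Lk}(J)$ onto $\operatorname{Lk}(J)\cap B_{R-1}$, and the latter is also $(r-|J|-2)$-connected. By Lemma 1, $(B_R,B_{R-1})$ is $(r-2)$-connected.

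Thus every map $S^j\to B(\rho)$ with $j\le r-2$ deforms into $B_0$. But $B_0$ lies in the star of any vertex that maps to $(0,\dots,0,1)$, so the map is null-homotopic. ∎

**Proposition 3.** *Let $\Delta$ be a complete simplicial multi-fan. There are a finite complex $K\supset\Sigma$ with vertex set $[m]\supset[d]$, and vectors $v_j\in N$ for $d<j\le m$, such that:*

1. *for $L\in K$, the set $I=L\cap[d]$ lies in $\Sigma$, the vectors $(v_i)_{i\in L}$ are independent, and $\operatorname{Tors}(N/N_L)\cong\operatorname{Tors}(N/N_I)$;*
2. *$[\Delta]=\varphi_*[S^{n-1}]$ for some map $\varphi:S^{n-1}\to|K|$.*

*Proof.* For $I\in\Sigma$, let $\rho_I$ be the projection
$$N\to N/(N\cap\mathbb RN_I)\cong\mathbb Z^{n-|I|}.$$
Add to $[d]$ a new vertex $b$ for each primitive vector $b\in N$, and put $v_b=b$. Define
$$\widehat\Sigma=\{I\sqcup J:\ I\in\Sigma,\ J\in B(\rho_I)\}.$$

The condition $J\in B(\rho_I)$ says that there are $u_b\in N^*$, for $b\in J$, which vanish on $N_I$ and satisfy $u_b(b')=\delta_{bb'}$ for $b'\in J$. This condition passes to subsets of $I$ and of $J$, so $\widehat\Sigma$ is a complex. It also gives a splitting $N=N_J\oplus N'$ with $N'=\bigcap\ker u_b\supset N_I$. Hence (1) holds for all simplices of $\widehat\Sigma$, and $\dim\widehat\Sigma=n-1$.

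Apply Lemma 1 with $r=n$ and $K_0=B(\rho_\emptyset)$. Here $L(I)=B(\rho_I)$, so Lemma 2 shows that $\widehat\Sigma$ is $(n-2)$-connected. By the Hurewicz theorem, $\pi_{n-1}(\widehat\Sigma)\to H_{n-1}(\widehat\Sigma)$ is onto; this includes the case $n=2$.

Choose $\varphi$ representing $[\Delta]$, and let $K$ be a finite subcomplex containing $\Sigma$ and the image of $\varphi$. There are no $n$-dimensional simplices, so $H_{n-1}(K)$ injects into $H_{n-1}(\widehat\Sigma)$. This gives (2). ∎

## 3. Constructing the orbit space

In §§3–4, $K$ is any finite complex with vertex set $[m]$, with vectors $v_i\in N$ that are independent on each simplex.

A *domain* is an oriented smooth $n$-manifold $X$ without boundary, together with a smooth map $f:X\to\mathbb R^m$, such that:

- $Q=\{x:f_i(x)\ge0\text{ for all }i\}$ is compact;
- for $x\in Q$, the *label* $I(x)=\{i:f_i(x)=0\}$ belongs to $K$, and the differentials $df_i(x)$, $i\in I(x)$, are independent.

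We call the domain *stably complex* if $X$ is. The sets $Q_I=\{x\in Q:I(x)\supset I\}$ are compact manifolds with corners of dimension $n-|I|$. Let $Q^\circ$ be the set of points with empty label.

A *corner* is a point $x\in Q$ whose label $\{i_1,\dots,i_n\}$ has $n$ elements. Its *sign* is
$$\epsilon(x)=\operatorname{sign}(df_{i_1}\wedge\dots\wedge df_{i_n})_x\cdot\operatorname{sign}\det(v_{i_1},\dots,v_{i_n}).\tag{3.1}$$
The *corner chain* of the domain is $\sum_x\epsilon(x)\langle I(x)\rangle$, summed over all corners.

**Proposition 4.** *Let $W$ be a compact oriented smooth $n$-manifold and let $\varphi:\partial W\to|K|$ be continuous. There is a domain with corner chain $\varphi_*[\partial W]$. It is stably complex if $W$ is.*

*Proof.* Since $\dim K\le n-1$, the class $\varphi_*[\partial W]$ is a unique simplicial cycle $\sum a(I)\langle I\rangle$. The integer $a(I)$ is the local degree of $\varphi$ over any interior point of $\langle I\rangle$.

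Realize $|K|$ in the standard simplex of $\mathbb R^m$. Put $X=W\cup([0,\infty)\times\partial W)$. Define $g:X\to\mathbb R^m_{\ge0}$ by $g=0$ on $W$ and $g(s,y)=s\varphi(y)$. Then $g$ is proper, and the support of each vector $g(x)$ belongs to $K$.

Choose a smooth $g':X\to\mathbb R^m$ with $|g'_i-g_i|<1/4$ for all $i$. By Sard's theorem there is $c\in(1/2,1)^m$ such that, for every $I\subset[m]$, the point $c_I=(c_i)_{i\in I}$ is a regular value of $g'_I=(g_i')_{i\in I}$. Put $f=c-g'$.

On $Q$ all $g_i$ are at most $5/4$, so $Q$ is compact. If $f_i(x)=0$ then $g_i(x)>0$, so all labels belong to $K$. Thus $(X,f)$ is a domain.

Let $I\in K^{(n)}$, and suppose that $(1-t)g_I(x)+tg'_I(x)=c_I$ for some $t\in[0,1]$. Then $1/4<g_i(x)<5/4$ for $i\in I$. Since $I$ is maximal, $g_j(x)=0$ for $j\notin I$, and hence $f_j(x)>0$ for these $j$. This has two consequences.

First, the corners with label $I$ are exactly the points of $(g'_I)^{-1}(c_I)$. Second, all such $x$, for all $t$, lie in one compact set, so $g'_I$ and $g_I$ have the same local degree over $c_I$.

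Order $I$ as in $\langle I\rangle$. As $g$ is the cone on $\varphi$, this degree is $a(I)$. The corner chain is therefore $(-1)^n\varphi_*[\partial W]$. Reverse the orientation of $X$ if $n$ is odd. ∎

### Surgery on domains

Let $k\in\{0,1\}$ and $I\in K$ with $|I|\le n-k$. Put $U=\mathbb R^I\times\mathbb R^{n-k-|I|}$. Let $S(U)$ be its unit sphere and $D_\delta$ its closed ball of radius $\delta$. Suppose that $\iota:S^k\times D_\delta\to X$ is an orientation-preserving embedding such that
$$f_i(\iota(y,u))=u_i\quad(i\in I),\qquad f_j\circ\iota>0\quad(j\notin I).$$
The two points of $S^0$ are oppositely oriented.

Perform ordinary surgery on $X$. That is, glue $X\setminus\iota(S^k\times0)$ to $\operatorname{int}D^{k+1}\times S(U)$ by
$$\iota(y,t\delta\theta)\sim(ty,\theta),\qquad0<t<1.$$
On the new piece take the functions $\theta_i$ for $i\in I$, and the constant $1$ for $j\notin I$. On the overlap, the old and new functions differ by positive smooth factors. A partition of unity therefore gives global functions that are positive multiples of the given ones on each piece.

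The result is again a domain. Indeed, the coordinates that vanish at a point of $S(U)$ have independent differentials there, the new labels are subsets of $I$, and compactness is preserved. The operation has three properties.

- **(S1)** No corner is created. If $|I|=n$, the two corners $\iota(S^0\times0)$ disappear. All other corners keep their labels and signs.
- **(S2)** $Q_J$ is unchanged unless $J\subset I$.
- **(S3)** A stably complex domain remains stably complex.

The first two are immediate. For (S3), the trace of the surgery is oriented and is homotopy equivalent to $X$ with one cell of dimension at most $2$ attached. A stable complex structure extends over this cell because $SO/U$ is simply connected.

We use the following embeddings.

- *Connected sum* ($k=0$) at two points with the same label $I$. Complete $(f_i)_{i\in I}$ to local coordinates at both points. If $|I|<n$, reflect an extra coordinate if necessary to meet the orientation condition. If $|I|=n$, that condition says that the two signs are opposite. These operations correspond to the equivariant connected sums of [HM, §13].
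- *Surgery on a circle component of $Q_I$*, where $|I|=n-1$. The map $f_I$ and a tubular retraction give the required product structure. The surgery deletes this component from $Q_I$.
- *Surgery on an embedded circle in $Q^\circ$*, where $I=\emptyset$. The normal bundle is trivial because $X$ is oriented.

For $J\in K^{(n-1)}$, the set $Q_J$ is a compact $1$-manifold whose boundary consists of corners. Fix an order on $J$. For a corner $x$ with label $J\cup\{i\}$, put
$$\eta_J(x)=\epsilon(x)\operatorname{sign}\det(v_J,v_i)=\operatorname{sign}(df_J\wedge df_i)_x,\tag{3.2}$$
where $df_J=\bigwedge_{j\in J}df_j$. This form coorients $Q_J$, and $f_i$ increases into $Q_J$ at $x$. So the two ends of any arc of $Q_J$ have opposite values of $\eta_J$.

**Proposition 5.** *Let $a^\pm:K^{(n)}\to\mathbb Z_{\ge0}$ be functions, not both zero. Suppose some domain has corner chain $\sum(a^+(I)-a^-(I))\langle I\rangle$. Then there is a domain, stably complex if the first one is, such that:*

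1. *there are exactly $a^\pm(I)$ corners with label $I$ and sign $\pm1$;*
2. *for $|J|=n-1$, the set $Q_J$ is a disjoint union of arcs;*
3. *for $|J|\le n-2$, the set $Q_J$ is connected or empty;*
4. *if $n\ge4$, then $Q^\circ$ is simply connected.*

*In (2), the arcs can be made to realize any prescribed bijection from the corners with $\eta_J=1$ to those with $\eta_J=-1$.*

*Proof.* We arrange the four properties in order. Stable complex structures are preserved by (S3).

(1) For $I\in K^{(n)}$, consider the unit sphere in $\mathbb R^I\times\mathbb R$, with $f_i=u_i$ for $i\in I$ and $f_j=1$ otherwise. This is a stably complex domain with two corners, both labelled $I$, of opposite signs. Add disjoint copies until there are at least $a^\pm(I)$ corners of each sign. The two excesses are equal, so connected sums remove them in pairs.

(2) Delete all circle components of all $Q_J$ with $|J|=n-1$ by surgery. Next, let $x\to y$ and $x'\to y'$ be distinct arcs of $Q_J$, directed from $\eta_J=1$ to $\eta_J=-1$. A connected sum at interior points joins each half of the first arc to a half of the second. By (3.2), the new arcs are $x\to y'$ and $x'\to y$. Such transpositions produce any bijection. By (S1) and (S2), these operations affect neither the corners nor the other one-dimensional faces.

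(3) Suppose $|I|\le n-2$ and $Q_I$ is disconnected. Every component contains points whose label is exactly $I$. Take the connected sum at two such points in different components.

For $J\subset I$ we have $\dim Q_J\ge2$, so deleting the two points disconnects no component of $Q_J$. The only effect on the components of $Q_J$ is to merge those containing the two points. Hence $Q_I$ loses a component and no $Q_J$ gains one. Finitely many steps give (3), and (1) and (2) persist by (S2).

(4) Now $Q=Q_\emptyset$ is a compact connected topological manifold with interior $Q^\circ$. So $\pi_1(Q^\circ)$ is finitely generated. For $n\ge4$, surgery on disjoint embedded circles representing generators makes $Q^\circ$ simply connected. It changes no $Q_J$ with $J\ne\emptyset$. ∎

## 4. From domains to torus orbifolds

We use the moment-angle construction, as Buchstaber, Panov and Ray [BPR] do for polytopes.

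**Proposition 6.** *Let $(X,f)$ be a domain such that $Q$ is connected and has a corner. There is a torus orbifold $M$ with orbit map $\pi:M\to Q$ and the following properties.*

1. *Over a point with label $I$, the local group is $\operatorname{Tors}(N/N_I)$. The isotropy group in $T$ is the subtorus $T_I$ generated by the circles $v_i$, $i\in I$.*
2. *The characteristic suborbifolds are the preimages of those components of the $Q_i$ that contain a corner. A component of $Q_i$ gives the edge vector $v_i$.*
3. *The fixed points correspond to the corners and have the same signs.*
4. *If $Q^\circ$ is simply connected, so is the underlying space of $M$.*
5. *If $X$ is stably complex, then $M$ is unitary.*
6. *If $X$ is stably complex and all corners have sign $+1$, then $M$ is almost complex.*

*Proof.* Put
$$Z=\{(x,z)\in X\times\mathbb C^m:\ |z_i|^2=f_i(x)\text{ for all }i\}.$$
In a linear relation among the differentials of these $m$ equations, the coefficients with $z_i\ne0$ vanish. The others then vanish by the independence of the $df_i$, $i\in I(x)$. So $Z$ is a closed smooth manifold of dimension $n+m$.

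The torus $G=(S^1)^m$ acts on $Z$ with quotient $Q$. Over a point with label $I$, the stabilizer is the coordinate subtorus $G_I$. The defining equations are invariant, so there is an isomorphism of $G$-bundles over $Z$:
$$TZ\oplus\mathbb R^m\cong TX\oplus\mathbb C^m.\tag{4.1}$$
Here $G$ acts trivially on $\mathbb R^m$ and coordinatewise on $\mathbb C^m$.

The $v_i$ define a homomorphism $\lambda:G\to T$, which is onto because there is a corner. Let $H=\ker\lambda$. For $I\in K$,
$$H\cap G_I\cong\Big\{a\in\mathbb R^I:\sum a_iv_i\in N\Big\}\Big/\mathbb Z^I\cong\operatorname{Tors}(N/N_I).$$
Hence $M=Z/H$ is a closed connected $2n$-orbifold with an action of $T=G/H$. Moreover $\pi^{-1}(Q^\circ)=Q^\circ\times T$, so the action is effective. This proves (1).

The pullback of $TM$ to $Z$ is the quotient $E$ of $TZ$ by the tangents to the $H$-orbits. Since $G$ is abelian, there is an isomorphism of $G$-bundles
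$$TZ\cong E\oplus\mathbb R^{m-n},\tag{4.2}$$
with trivial action on the last summand. By (4.1) and (4.2), $E$ is orientable. The connected group $G$ preserves its orientations, so $M$ is orientable. We orient $M$ by $(-1)^{n(n-1)/2}$ times the product orientation of $Q^\circ\times T$.

*Proof of (2).* The fixed set of a circle $S\subset T$ is the preimage of the union of the $Q_I$ with $S\subset T_I$. It has a component of codimension two only if $S=T_{\{i\}}$ for some $i$. Near a point with label $I\ni i$, all labels $J$ are subsets of $I$, and $T_{\{i\}}\subset T_J$ holds exactly when $i\in J$. So the codimension-two components are precisely the preimages of the components of the $Q_i$.

An orbifold chart at such a point is a $G_I$-invariant slice to the $H$-orbit. The $i$-th coordinate circle of $G$ maps to $T$ by $v_i$, and acts with weight one on the normal coordinate $z_i$ of this chart. We orient the normal plane by $z_i$. The edge vector is then $v_i$.

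*Proof of (3).* By (1), the fixed points lie over the corners, one over each. At a corner with label $I$, the slice $\{z_j>0\text{ for }j\notin I\}$ is a chart with coordinates $z_i=\sqrt{f_i}\,e^{\sqrt{-1}\theta_i}$, $i\in I$. Off the coordinate hyperplanes, its complex orientation is
$$\bigwedge_{i\in I}(df_i\wedge d\theta_i)=(-1)^{n(n-1)/2}\,df_I\wedge d\theta_I.\tag{4.3}$$
The map $\lambda$ sends $\partial/\partial\theta_i$ to a positive multiple of $v_i$. So the sign of the fixed point is (3.1).

*Proof of (4).* A loop in $M$ based over $Q^\circ$ lifts to a path in $Z$, by path lifting for compact Lie group actions [B, II.6.2]. Keeping its endpoints fixed, push this path off the codimension-two submanifolds $\{z_i=0\}$. This shows that $\pi_1(Q^\circ\times T)\to\pi_1(M)$ is onto. The inclusion of a $T$-orbit is null-homotopic, since the orbit can be moved along a path to a fixed point. Hence $\pi_1(M)=1$.

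*Proof of (5).* By (4.1) and (4.2), some $F=E\oplus\mathbb R^{2r}$ with $r\ge1$ has a $G$-invariant complex structure $\mathcal J$ with the following property.

> **(W)** At a point with label $I$, the nontrivial complex weights of $G_I$ on $F$ are the coordinate characters indexed by $I$, each occurring once.

After conjugating $\mathcal J$ by a reflection of $\mathbb R^{2r}$ if necessary, we also have:

> **(O)** $\mathcal J$ induces the given orientation of $E\oplus\mathbb R^{2r}$.

This structure descends to $M$. By (W) and (O), it induces the chosen orientations.

*Proof of (6).* This extends Kustarev's theorem [K], and like his proof it uses obstruction theory. We show how to replace $r$ by $r-1$ while keeping (W) and (O).

Let $\sigma,\sigma'$ be the last two standard sections of $\mathbb R^{2r}$, and put $F'=F/\mathbb R\sigma$. The images $s_0$ of $\sigma'$ and $s_1$ of $\mathcal J\sigma$ are nowhere-zero invariant sections of $F'$. We claim that they are homotopic through such sections.

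The compact smooth $G$-manifold $Z$ has a finite $G$-CW structure [I]. We construct the homotopy one cell at a time. Consider a cell $G/G_I\times D^j$, and put $k=n-|I|$. The interior of $D^j$ injects into the $k$-manifold of points of $Q$ with label $I$, so $j\le k$.

Invariant sections over this cell are sections, over $D^j$, of the $G_I$-fixed part of the pullback of $F'$. That bundle has rank $2k+2r-1$. So extending the homotopy amounts to extending a map
$$\partial(D^j\times[0,1])=S^j\longrightarrow S^{2k+2r-2}$$
over the disc. We have $j\le k<2k+2r-2$ unless $k=0$ and $r=1$. In all other cases the extension exists.

Suppose $k=0$ and $r=1$. The cell is the orbit over a corner. There $\mathcal J$ preserves both $E$ and the fixed part $\mathbb R^2$. By (W), and because the corner has sign $+1$, it induces the given orientation on $E$. By (O), it then induces the standard orientation on $\mathbb R^2$. Thus $\mathcal J\sigma=a\sigma+b\sigma'$ with $b>0$. So $s_1=bs_0$, and the homotopy exists on this cell too. This proves the claim.

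Let $s_t$ be the homotopy. The quotients $F'/\mathbb Rs_t$ form a $G$-bundle over $Z\times[0,1]$. Therefore
$$E\oplus\mathbb R^{2r-2}=F'/\mathbb Rs_0\ \cong\ F'/\mathbb Rs_1=F/\mathbb C\sigma$$
as real $G$-bundles. Approximation and averaging make this isomorphism smooth. The right side is a complex $G$-bundle satisfying (W).

If $r-1\ge1$, restore (O) by a reflection. If $r-1=0$, then (O) holds over the corners, by (W) and positivity of the signs. It then holds everywhere because $Z$ is connected. After $r$ steps we have an invariant complex structure on $E$, and hence on $TM$. ∎

## 5. Proofs of Theorems A and C

**Proof of Theorem A.** Take $K$ and $\varphi$ from Proposition 3. Proposition 4, with $W=D^n$, gives a stably complex domain with corner chain $[\Delta]$. Apply Proposition 5 with $a^\pm=w^\pm$ on $\Sigma^{(n)}$ and $a^\pm=0$ on the rest of $K^{(n)}$. Let $M$ be the unitary torus orbifold given by Proposition 6.

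For $j>d$, the set $Q_j$ contains no corner, so it gives no characteristic suborbifold.

For $i\le d$, the set $Q_i$ contains a corner, because $i$ lies in some $I\in\Sigma^{(n)}$ and $w^+(I)+w^-(I)>0$. It is also connected. For $n\ge3$ this is Proposition 5(3). For $n=2$, the hypothesis says that $Q_i$ is a union of arcs with two endpoints in total.

So the characteristic suborbifolds are exactly $M_i=\pi^{-1}(Q_i)$ for $i\le d$, with edge vectors $v_i$. A set $I\subset[d]$ is a simplex of $\Delta(M)$ exactly when it lies in the label of a corner, that is, exactly when $I\in\Sigma$. The weights are $w^\pm$ by Propositions 5(1) and 6(3). Thus $\Delta(M)=\Delta$.

Property (1) follows from Propositions 3(1) and 6(1). If $\Delta$ is non-singular, $H$ acts freely on $Z$, so $M$ is a smooth manifold. Properties (2)–(4) follow from Propositions 5 and 6.

Finally, the condition for $n=2$ is necessary, because each characteristic suborbifold is then a $2$-sphere with two fixed points [HM, §13]. ∎

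**Proof of Theorem C.** For a vertex $p$, let $I_p\subset N$ be the basis dual to the weights at $p$. Let $\Sigma$ be the complex generated by the sets $I_p$, each vertex being its own edge vector. Put
$$w^\pm(I)=\#\{p:\ I_p=I,\ o(p)=\pm1\}.$$

For an edge $e$ from $p$ to $q$, let $J_e=I_p\cap\ker\alpha(e)$. This is the basis of $\ker\alpha(e)$ dual to the basis of $N^*/\mathbb Z\alpha(e)$ formed by the other weights at $p$. The torus graph axioms give $J_e=J_{\bar e}$. Call this set $J$, and write $I_p=J\cup\{a\}$ and $I_q=J\cup\{b\}$.

Since $\alpha(e)(a)=\alpha(\bar e)(b)=1$, the orientation condition gives $o(p)a\equiv-o(q)b$ modulo $N_J$. So $p$ and $q$ have opposite values of $\eta_J$, computed from (3.2) with $\epsilon=o$.

Each vertex $p$ with $I_p\supset J$ lies on exactly one edge $e$ with $J_e=J$. These edges therefore match the vertices with $\eta_J=1$ to those with $\eta_J=-1$. In particular $\sum_po(p)\langle I_p\rangle$ is a cycle, as observed in [D]. So we have a complete non-singular multi-fan.

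Now apply Propositions 3–6 as above, prescribing these matchings in Proposition 5. We obtain a unitary torus manifold. Its fixed points are the vertices $p$, with signs $o(p)$. Its invariant $2$-spheres through fixed points lie over the arcs, and so correspond to the edges.

By (W), the weights at $p$ are dual to $I_p$. The weight along the sphere corresponding to $e$ is the one that vanishes on $J_e$, namely $\alpha(e)$. The last two assertions follow from Propositions 5(4), 6(4) and 6(6). ∎

## 6. Proof of Theorem B

### Sufficiency

Let $\varphi:P\to|\Sigma|$ represent $[\Delta]$. Put $W=P\times[0,1]$. Map one end to $|\Sigma|$ by $\varphi$ and the other to a point, and orient $W$ so that the boundary represents $[\Delta]$.

Apply Propositions 4–6 with $K=\Sigma$ and $a^\pm=w^\pm$. As in §5, we obtain a torus manifold $M$ with $\Delta(M)=\Delta$. It is unitary if $P$ is stably complex.

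Its isotropy groups are the subtori $T_I$. Every component of every $Q_I$ contains a corner. For $|I|=n-1$ this holds because the components are arcs. For $|I|\le n-2$ it holds because $Q_I$ is connected and $I$ lies in a member of $\Sigma^{(n)}$.

If a subtorus fixes a point with label $I$, it fixes the whole component of $\pi^{-1}(Q_I)$ through that point. This component contains a $T$-fixed point. So $(*)$ holds.

### Necessity

The oriented case is essentially [HM, Lemma 11.2]. We give an argument for both cases. Let $M$ satisfy $(*)$, with $\Delta(M)=\Delta$.

First, $T$ acts freely outside $\bigcup M_i$. Indeed, let $x$ have nontrivial isotropy group $S$. By $(*)$, the component $C$ of $M^S$ through $x$ contains a fixed point. In a linear chart at that point, $C$ is a proper coordinate subspace, so it lies locally in some $M_i$. The circle fixing $M_i$ then acts trivially on an open subset of the connected invariant manifold $C$, and hence on all of $C$. So $x\in M_i$.

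Second, $M_I\ne\emptyset$ implies $I\in\Sigma$. This follows from $(*)$, since $M_I$ is a union of components of the fixed set of a subtorus.

Put $X=(M\setminus\bigcup M_i)/T$. Over this $n$-manifold, $TM$ descends to $TX\oplus\mathbb R^n$. So $X$ is oriented, and it is stably complex if $M$ is unitary.

Choose an invariant metric that is Euclidean in linear charts around the fixed points. Choose $\delta>0$ so small that:

- the $2\delta$-neighbourhood of each $M_i$ is tubular;
- for $I\notin\Sigma$, the $\delta$-neighbourhoods of the $M_i$, $i\in I$, have empty intersection;
- for $I\in\Sigma^{(n)}$, that intersection is the disjoint union of the polydiscs $\{|z_i|<\delta\}$ around the points of $M_I$, and on them $\operatorname{dist}(\cdot,M_i)=|z_i|$.

Let $\psi:(0,\infty)\to[0,\infty)$ be smooth, zero on $[\delta,\infty)$, with $\psi'<0$ on $(0,\delta)$ and $\psi(t)\to\infty$ as $t\to0$. The functions $g_i=\psi(\operatorname{dist}(\cdot,M_i))$ define a proper smooth map $g:X\to\mathbb R^d$. Its image lies in the cone over $|\Sigma|$.

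For $I\in\Sigma^{(n)}$, the preimage of the open cone $\mathbb R^I_{>0}$ is a disjoint union of cubes $(0,\delta)^I$, one for each $p\in M_I$. Each cube is mapped diffeomorphically onto the cone. Order $I$ as in $\langle I\rangle$. By the computation (4.3), the degree on the cube at $p$ is $\epsilon_p$, up to one overall sign.

Let $s>0$ be a regular value of $\sum g_i$, and let $P$ be its level set. This is a closed cooriented hypersurface of $X$. So it is oriented, and it is stably complex if $X$ is. For a suitable orientation of $P$, the map $g/s:P\to|\Sigma|$ has local degree $w(I)$ over each $\langle I\rangle$. It therefore represents $[\Delta]$.

### The critical dimensions

The next lemma is classical; the oriented case goes back to Thom [T]. We recall the proof.

**Lemma 7.** *Every integral homology class of degree $q$ in a finite complex is $SO$-representable if $q\le6$, and $U$-representable if $q\le4$. Both statements fail in every higher degree.*

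*Proof.* We may assume the complex $Y$ is connected. A class is representable exactly when it survives in the Atiyah–Hirzebruch spectral sequence of the corresponding bordism theory [CF]. No differential hits the zeroth column, since the bordism of a point splits off. We have
$$\Omega^{SO}_1=\Omega^{SO}_2=\Omega^{SO}_3=0,\quad\Omega^{SO}_4=\mathbb Z,\qquad\Omega^U_1=0,\quad\Omega^U_2=\mathbb Z.$$
So in the stated ranges the only possible obstructions are $d_5:H_6(Y)\to H_1(Y)$ for $SO$, and $d_3:H_4(Y)\to H_1(Y)$ for $U$.

Every nonzero element of $H_1(Y)$ is detected by a map to some $B(\mathbb Z/k)$ with $k\ge2$. That space has no integral homology in positive even degrees. By naturality, both differentials vanish.

For the counterexamples, work modulo $\ell=3$ in the oriented case and modulo $\ell=2$ in the stably complex case. Let $\beta$ be the Bockstein and $\mathcal P$ the first reduced power, meaning $Sq^2$ when $\ell=2$.

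On a closed manifold of the given type, the operation $\mathcal P$ into the top degree is multiplication by the reduction $\kappa$ of an integral class. By the Wu formulas, this class is $\pm p_1$ for $\ell=3$ [H] and $c_1$ for $\ell=2$. The Bockstein into the top degree vanishes, by orientability. Hence $\mathcal P\beta y=\kappa\,\beta y=\beta(\kappa y)=0$ in the top degree. It follows that classes of the form $\mathcal P\beta y$ vanish on all representable homology classes.

In the cohomology of $B(\mathbb Z/\ell)\times B(\mathbb Z/\ell)$, let $a_1,a_2$ be the generators of degree one, and put $b_i=\beta a_i$. The class $\xi=\mathcal P\beta(a_1a_2)$ has degree $2\ell+1$, and
$$\xi=b_1^\ell a_2-a_1b_2^\ell,\qquad\beta\xi=b_1^\ell b_2-b_1b_2^\ell\ne0.$$
So $\xi$ is not the reduction of an integral class.

A mod $\ell$ class of degree $q$ that vanishes on all integral homology classes comes from $\operatorname{Ext}(H_{q-1},\mathbb Z/\ell)$. It is then the reduction of an integral class, because $\operatorname{Ext}(H_{q-1},\mathbb Z)$ maps onto that group. Hence $\xi(z)\ne0$ for some integral class $z$, and $z$ is not representable.

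This gives counterexamples in degrees $7$ and $5$ respectively. The operation $\mathcal P\beta$ is stable, so suspension gives them in all higher degrees. Each of these classes is the image of a class in a finite simplicial complex, which is then not representable either. ∎

With $q=n-1$, Lemma 7 gives the positive assertions for $n\le7$ and $n\le5$. It remains to turn a non-representable class into a multi-fan. We use a version of Alexander's branched covering construction.

Let $z$ be a non-representable simplicial $(n-1)$-cycle. Replace the complex by the barycentric subdivision of the support of $z$. The class remains non-representable.

Fix a basis $e_1,\dots,e_n$ of $N$, and give the barycentre of each $(k-1)$-simplex the vector $e_k$. Every maximal simplex now carries this basis. Write $z=\sum a(I)\langle I\rangle$, where all $a(I)$ are nonzero.

For each $I$ with $a(I)<0$, subdivide $I$ stellarly, and give the new vertex the vector $-(e_1+\dots+e_n)$. Replacing one $e_k$ by this vector gives a basis of the opposite orientation. So each of the $n$ new simplices $\langle I'\rangle$ occurs in the subdivided cycle with coefficient $-a(I)>0$.

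Let $\Sigma$ be the resulting complex, let $w^+$ be the coefficients of the subdivided cycle, and let $w^-=0$. This is a complete non-singular multi-fan with $[\Delta]=z$. The proof of Theorem B is complete. ∎
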